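\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bn}{\boldsymbol{\nu}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\VP}{\mathsf{VP}}
\newcommand{\VNP}{\mathsf{VNP}}

\title{Why Are Monomial Symmetric Polynomials Hard?\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a partition $\bl$, the \emph{monomial symmetric polynomial} $m_{\bl}$ adds
up all monomials whose nonzero exponents are the parts of $\bl$. Bl\"aser,
Curticapean, Dutta and Jindal recently proved that these polynomials are
$\VNP$-complete whenever $\bl$ has polynomially many distinct parts and the
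number of variables is at least the degree.

We give a short, self-contained proof of their theorem. The reduction is
simpler as well: it writes the permanent as a linear combination of $O(d^3)$
affine projections of $m_{\bl}$, where $d$ is the degree. It uses one
generating function, a greedy choice of parts, and interpolation. It needs no
Newton iteration, no division, no graph gadgets, and no theorem from additive
combinatorics.
\end{abstract}

\section{Introduction.}

The most familiar symmetric polynomials are easy to compute. Both the
elementary symmetric polynomials and the power sums $p_k=\sum_i x_i^k$ have
arithmetic circuits of polynomial size. Both also belong to a larger family,
some members of which are as hard as the permanent. This paper gives a simple
explanation of that hardness. We work over $\CC$ throughout, and
Appendix~\ref{sec:background} recalls the notions we use from algebraic
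complexity.

\paragraph{Monomial symmetric polynomials.}
Given a partition $\bl$ with at most $v$ parts, let
\[
m_{\bl}(x_1,\dots,x_v):=\sum_{\alpha}x_1^{\alpha_1}\cdots x_v^{\alpha_v},
\]
where $\alpha$ runs over the exponent vectors whose nonzero entries, once
sorted, form $\bl$. A partition with a single part gives a power sum, and
$(1,\dots,1)$ gives an elementary symmetric polynomial.

\subsection{Complexity of Symmetric Polynomials.}

\paragraph{Conditional lower bounds.}
Bl\"aser and Jindal~\cite{BJ19} used Newton iteration to turn a circuit for a
symmetric polynomial into a circuit for its expression in the elementary
symmetric polynomials. As a consequence, they obtained symmetric families that
are hard unless $\VP=\VNP$. Chaugule \emph{et al.}~\cite{CKL+23} transferred
this to power sums and proved a weaker version for formulas. Bhattacharjee
\emph{et al.}~\cite{BKR+25} proved the full statement for formulas and for
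constant depth.

\paragraph{Known results for monomial symmetric polynomials.}
Curticapean, Limaye and Srinivasan~\cite{CLS22} showed that $m_{\bl}$ is
$\VNP$-complete for specially designed partitions. Their parts form a Sidon
set, so that the power sums indexed by sums of two parts can serve as the edge
variables of a graph.

Bl\"aser, Curticapean, Dutta and Jindal~\cite{BCDJ26} extended this to all
partitions with many distinct parts. Their proof passes to power sums by the
Bl\"aser--Jindal theorem and the Binet--Minc identity, and selects parts by
theorems of Abbott and Erd\H{o}s. After a division by a monomial, it arrives at
the perfect matching polynomial of a \emph{blow-up} of a complete graph. Two
more reductions show that this polynomial is hard. One of them uses a gadget
whose weights come from the zeros of Laguerre polynomials.

\subsection{Our Results.}

We give a new proof of the main theorem of~\cite{BCDJ26}.

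\begin{theorem}[{\cite[Theorem~1.1]{BCDJ26}}]\label{thm:main}
Fix $\epsilon>0$, and consider a $p$-family
$f_n=m_{\bl_n}(x_1,\dots,x_{v_n})$. If $\bl_n$ has at least $n^\epsilon$
distinct parts and $v_n\ge\deg f_n$, then $(f_n)$ is $\VNP$-complete under
$c$-reductions.
\end{theorem}

It follows at once from a statement about a single partition. An \emph{affine
projection} of a polynomial is the result of substituting affine forms, that
is, polynomials of degree at most one, for its variables.

\begin{theorem}\label{thm:projection}
Let $s\ge1$, let $\bl$ be a partition of $d$ with more than $8s^3(1+\log_2d)$
distinct parts, and let $v\ge d$. Then the $s\times s$ permanent $\Per_s$ is a
linear combination of at most $(d+1)^2(2d+1)$ affine projections of
$m_{\bl}(x_1,\dots,x_v)$.
\end{theorem}

The only result from complexity theory that we rely on is the completeness of
the permanent. We lose a little in the parameters: from $t$ distinct parts,
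\cite{BCDJ26} obtains matchings on $\Omega(\sqrt t)$ vertices, whereas we obtain
a permanent of order $\Omega((t/\log d)^{1/3})$. This makes no difference to
Theorem~\ref{thm:main}.

\subsection{Proof Ideas.}

Following~\cite{CLS22,BCDJ26}, we expand $m_{\bl}$ in power sums and encode
edges by sums of two elements of a Sidon set $S$ of parts. Three observations
shorten the argument.
\begin{itemize}
\item \emph{Large parts can be deleted.} This is a matter of taking a leading
coefficient. We choose $S$ greedily inside one dyadic interval and delete all
larger parts. Then no sum of two elements of $S$ is a part, so there will be
nothing to divide out.
\item \emph{Deleting parts frees variables.} With these spare variables, an
affine substitution gives the power sums prescribed constant and linear terms,
and no other terms up to degree $s$. This replaces the Bl\"aser--Jindal
theorem.
\item \emph{Repeated parts need no gadget.} Unlike~\cite{BCDJ26}, we do not set
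$p_\mu$ to zero for $\mu\in S$. Instead we use a root of a Hermite polynomial.
This cancels every term in which no copy of $\mu$ meets an edge, and the
permanent appears as the term of lowest degree.
\end{itemize}

The idea of forcing each vertex to be covered by means of a root of a matching
polynomial is due to~\cite[Lemma~3.2]{BCDJ26}; we apply it within one block
instead of to an attached gadget. Chaugule \emph{et al.}~\cite{CKL+23} already
avoided Newton iteration by taking a lowest-order term after an affine
substitution. Cancelling unwanted terms with suitable complex multiples of a
linear form is in the spirit of Shpilka~\cite{Shp02}. The greedy construction
of Sidon sets goes back to Mian and Chowla~\cite{MC44}.

\subsection{Organization of the Paper.}

Section~\ref{sec:prelim} sets up the generating function.
Section~\ref{sec:blowup} deals with repeated parts, and
Section~\ref{sec:reduction} proves both theorems.
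Section~\ref{sec:conclusion} discusses what remains open.

\section{Preliminaries.}\label{sec:prelim}

\subsection{Notation and Interpolation.}

Fix $s\ge1$ and a matrix of variables $X=(X_{ij})_{i,j\in[s]}$, where
$[s]=\{1,\dots,s\}$. For $f,g\in\CC[X]$, we write
\[
f\equiv g\quad\text{if $f$ and $g$ agree on all monomials of degree at most $s$.}
\]
This congruence respects sums and products. A \emph{linear form} is an affine
form with constant term zero. We write $[y^{\bw}]F$ for the coefficient of
$y^{\bw}=\prod_i y_i^{w_i}$ in a power series $F$. A set $S$ of integers is a
\emph{Sidon set} if $a+b=a'+b'$ with $a,b,a',b'\in S$ forces
$\{a,b\}=\{a',b'\}$.

By \emph{interpolation} we mean the following fact. If $g(z)$ is a polynomial
of degree at most $r$ in $z$, possibly involving other variables, then each
coefficient $[z^j]g$ is a $\CC$-linear combination of $g(1),\dots,g(r+1)$.

\subsection{Monomial Symmetric Polynomials and Power Sums.}

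Let $\bn$ be a partition of $e$. Let $A$ be its set of distinct parts, let
$w_\mu$ be the multiplicity of $\mu\in A$, and take one variable $y_\mu$ for
each $\mu\in A$. Then $\log(1+\sum_{\mu\in A}y_\mu u^\mu)=\sum_{k\ge1}L_k(y)u^k$,
where
\begin{equation}\label{eq:L}
L_k(y):=\sum_{r\ge1}\frac{(-1)^{r-1}}{r}
\sum_{\substack{\mu_1,\dots,\mu_r\in A\\ \mu_1+\dots+\mu_r=k}}
y_{\mu_1}\cdots y_{\mu_r}.
\end{equation}
This gives the classical identity
\begin{equation}\label{eq:gen}
m_{\bn}(x)=[y^{\bw}]\prod_i\Bigl(1+\sum_{\mu\in A}y_\mu x_i^\mu\Bigr)
=[y^{\bw}]\exp\Bigl(\sum_{k\ge1}p_k(x)L_k(y)\Bigr).
\end{equation}
For $k>e$, no monomial of $L_k$ divides $y^{\bw}$. So the right-hand side is a
polynomial in $p_1,\dots,p_e$ alone. We also need the well-known fact that power
sums take arbitrary values.

\begin{lemma}\label{lem:values}
For all $c_1,\dots,c_N\in\CC$, there is $\gamma\in\CC^N$ with $p_k(\gamma)=c_k$
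for all $k\in[N]$.
\end{lemma}
\begin{proof}
Truncate the series $\exp(-\sum_{k\le N}c_ku^k/k)$ after $u^N$ and factor the
result as $\prod_{i=1}^N(1-\gamma_iu)$, allowing $\gamma_i=0$. Now take
logarithms and compare the coefficients of $u,\dots,u^N$.
\end{proof}

\section{Hardness of Blown-Up Matchings.}\label{sec:blowup}

This section shows that multiplicities do no harm. Up to a scalar, the
polynomial $H$ below is a weighted count of matchings in a blow-up graph with
blocks of sizes $w_i$, although we will not need this interpretation.

\begin{lemma}\label{lem:blowup}
For all positive integers $w_1,\dots,w_{2s}$, there are
$a_1,\dots,a_{2s}\in\CC$ such that
\[
H:=[y^{\bw}]\exp\Bigl(\sum_{i=1}^{2s}\bigl(a_iy_i-\tfrac12y_i^2\bigr)
+\sum_{i,j\in[s]}X_{ij}\,y_iy_{s+j}\Bigr)
\]
satisfies $H\equiv C\cdot\Per_s(X)$ for a constant $C\neq0$.
\end{lemma}

\begin{proof}
Let $h_j(a):=[y^j]\exp(ay-y^2/2)$ be the normalized Hermite polynomials, so
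that $h_0=1$ and $h_j=0$ for $j<0$. Differentiating in $y$ gives
$jh_j=ah_{j-1}-h_{j-2}$. Thus $h_j$ has degree $j$. Moreover, $h_j$ and
$h_{j-1}$ have no common root for $j\ge1$, since running the recurrence
backwards would make it a root of $h_0$. Choosing $a_i$ to be a root of
$h_{w_i}$, we get
\[
h_{w_i}(a_i)=0\qquad\text{and}\qquad C:=\prod_{i=1}^{2s}h_{w_i-1}(a_i)\neq0.
\]

Put $Q:=\sum_{i,j}X_{ij}y_iy_{s+j}$. The part of $H$ of degree $r$ in $X$ is
\[
\sum_{\theta_1+\dots+\theta_{2s}=2r}
\Bigl([y^\theta]\frac{Q^r}{r!}\Bigr)\prod_{i=1}^{2s}h_{w_i-\theta_i}(a_i).
\]
A summand vanishes as soon as some $\theta_i$ is zero. Hence nothing survives
for $r<s$, and only $\theta=(1,\dots,1)$ survives for $r=s$. Finally,
$[y_1\cdots y_{2s}]\,Q^s/s!=\Per_s(X)$.
\end{proof}

\section{Blown-Up Matchings to Monomial Symmetric Polynomials.}
\label{sec:reduction}

We prepare the reduction in two steps.

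\paragraph{First step.}
We select $2s$ parts and delete all larger ones.

\begin{lemma}\label{lem:delete}
Under the hypotheses of Theorem~\ref{thm:projection}, there are a partition
$\bn$ of some $e\le d$, an integer $v'\ge e+8s^3$, and a Sidon set
$S=\{\sigma_1,\dots,\sigma_{2s}\}$ of $2s$ parts of $\bn$ such that
\begin{itemize}
\item no part of $\bn$ lies in $S+S$, and
\item $m_{\bn}(x_1,\dots,x_{v'})$ is a linear combination of $d+1$ affine
projections of $m_{\bl}(x_1,\dots,x_v)$.
\end{itemize}
\end{lemma}

\begin{proof}
By the pigeonhole principle, some interval $[2^l,2^{l+1})$ contains a set $B$
of more than $8s^3$ distinct parts of $\bl$. For $j=0,\dots,2s$, put
$S_j:=\{\sigma_1,\dots,\sigma_j\}$ and let $\sigma_{j+1}$ be the least element
of $B$ outside $S_j+S_j-S_j$. It exists because at most $j^3\le8s^3$ numbers
are excluded. The excluded set contains $S_j$ and grows with $j$, so
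$\sigma_1<\dots<\sigma_{2s+1}$.

The set $S:=S_{2s}$ is a Sidon set. Indeed, suppose that $a+b=a'+b'$ in $S$
with $\{a,b\}\ne\{a',b'\}$, so that these pairs are disjoint. If $a$ is the
largest of the four numbers, then $a'$, $b'$ and $b=a'+b'-a$ are all smaller.
So $a=a'+b'-b$ would have been excluded.

Obtain $\bn$ from $\bl$ by deleting all parts larger than $\sigma_{2s}$. The
remaining parts are less than $2^{l+1}$, so none of them lies in $S+S$. Suppose
that $h$ parts are deleted, counted with multiplicity, and put $v':=v-h$. One
of them is $\max B$, which exceeds $8s^3$. Hence
\[
v'\ \ge\ d-h\ =\ e+\sum_{\mu\text{ deleted}}(\mu-1)\ \ge\ e+8s^3.
\]
A monomial of $m_{\bl}$ has total degree $d-e$ in its last $h$ variables
exactly when these variables carry the $h$ deleted parts. Therefore
$[u^{d-e}]\,m_{\bl}(x_1,\dots,x_{v'},u,\dots,u)$ is a positive integer multiple
of $m_{\bn}(x_1,\dots,x_{v'})$. Interpolation in $u$ completes the proof.
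\end{proof}

\paragraph{Second step.}
We use the spare variables to control the power sums.

\begin{lemma}\label{lem:affine}
Let $K$ be a finite set of positive integers, and let $v'\ge e+s|K|$. Any
linear forms $(\delta_k)_{k\in K}$ in $X$ extend to a sequence of linear forms
$(\delta_k)_{k\ge1}$ with the following property. For all
$c_1,\dots,c_e,\tau\in\CC$, there is a $v'$-tuple $\ell$ of affine forms in $X$
such that
\[
p_k(\ell)\equiv c_k+\tau\delta_k\qquad\text{for all }k\in[e].
\]
\end{lemma}

\begin{proof}
Let $j$ range over $0,\dots,|K|-1$. The Vandermonde matrix
$(2^{j(k-1)})_{k\in K,\,j}$ is invertible, so there are linear forms $\xi_j$
with $\delta_k=k\sum_j2^{j(k-1)}\xi_j$ for all $k\in K$. We use this formula to
define $\delta_k$ for all other $k$.

By Lemma~\ref{lem:values}, there is $\gamma\in\CC^s$ with $p_1(\gamma)=\tau$
and $p_2(\gamma)=\dots=p_s(\gamma)=0$. The binomial theorem gives
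\[
\sum_j\sum_{i=1}^s(2^j+\gamma_i\xi_j)^k
\equiv\sum_j\bigl(s\,2^{jk}+\tau k\,2^{j(k-1)}\xi_j\bigr)
=s\sum_j2^{jk}+\tau\delta_k.
\]
Let $\ell$ consist of the $s|K|$ forms $2^j+\gamma_i\xi_j$, then $e$ constants
whose $k$-th power sum is $c_k-s\sum_j2^{jk}$ for each $k\in[e]$, and then
zeros. The constants exist by Lemma~\ref{lem:values}.
\end{proof}

It remains to rescale~\eqref{eq:gen} so that only single parts and pairs from
$S$ survive.

\begin{proof}[Proof of Theorem~\ref{thm:projection}]
Take $\bn,e,v',S$ from Lemma~\ref{lem:delete}, with $A$ and $\bw$ as in
Section~\ref{sec:prelim}. Apply Lemma~\ref{lem:blowup} to the multiplicities of
$\sigma_1,\dots,\sigma_{2s}$ to get $a_i$, $H$ and $C$. For $k$ in
$K:=S\cup(S+S)$, define affine forms $q_k$ by
\[
q_{\sigma_i}:=a_i,\quad q_{2\sigma_i}:=1\quad(i\in[2s]),\qquad
q_{\sigma_i+\sigma_{s+j}}:=-X_{ij}\quad(i,j\in[s]),
\]
and $q_k:=0$ for the remaining $k\in K$. These assignments are consistent
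because $S$ is a Sidon set disjoint from $S+S$. Let $\delta_k$ be the linear
part of $q_k$. Since $s|K|\le8s^3$, Lemma~\ref{lem:affine} extends these forms
to all $k\ge1$. We put $q_k:=1+\delta_k$ for $k\notin K$.

Let $\beta(k):=1$ for $k\in S$ and $\beta(k):=2$ otherwise. As $\delta_k=0$ on
$S$, for every number $z\ne0$ the form $z^{-\beta(k)}q_k$ is a constant plus
$z^{-2}\delta_k$. So Lemma~\ref{lem:affine} provides affine forms $\ell_z$ with
$p_k(\ell_z)\equiv z^{-\beta(k)}q_k$ for $k\in[e]$. Substitute them
into~\eqref{eq:gen} and replace each $y_\mu$ by $z^{\beta(\mu)}y_\mu$. With
$W:=\sum_{\mu\in A}\beta(\mu)w_\mu\le2d$, we obtain
\begin{equation}\label{eq:G}
z^W m_{\bn}(\ell_z)\ \equiv\ G(z):=[y^{\bw}]\exp\Bigl(\sum_{k\ge1}
q_k\,z^{-\beta(k)}L_k\bigl((z^{\beta(\mu)}y_\mu)_{\mu\in A}\bigr)\Bigr).
\end{equation}

In this expression, a monomial $y_{\mu_1}\cdots y_{\mu_r}$ of $L_k$ carries $z$
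to the power
\[
\beta(\mu_1)+\dots+\beta(\mu_r)-\beta(k),\qquad\text{where }k=\mu_1+\dots+\mu_r.
\]
For $r=1$, this exponent is zero. For $r\ge2$, it is nonnegative, and it is
zero exactly when $r=2$ and $\mu_1,\mu_2\in S$. Hence $G$ is a polynomial in
$z$, of degree at most $W$, and~\eqref{eq:L} gives
\begin{align*}
G(0)&=[y^{\bw}]\exp\Bigl(\sum_{\mu\in A}q_\mu y_\mu
-\frac12\sum_{\mu,\mu'\in S}q_{\mu+\mu'}\,y_\mu y_{\mu'}\Bigr)\\
&=H\cdot\prod_{\mu\in A\setminus S}\frac{(1+\delta_\mu)^{w_\mu}}{w_\mu!}
\ \equiv\ C'\cdot\Per_s(X),
\end{align*}
where $C':=C/\prod_{\mu\in A\setminus S}w_\mu!\neq0$. The second equality holds
because $A\setminus S$ is disjoint from $K$, and the congruence follows from
Lemma~\ref{lem:blowup}.

By interpolation, $G(0)$ is a linear combination of $G(1),\dots,G(2d+1)$. So
by~\eqref{eq:G}, some linear combination $R(X)$ of
$m_{\bn}(\ell_1),\dots,m_{\bn}(\ell_{2d+1})$ satisfies $R\equiv\Per_s$. Since
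$\deg R\le d$, a second interpolation writes $\Per_s(X)=[u^s]R(uX)$ as a linear
combination of $R(X),R(2X),\dots,R((d+1)X)$. Finally, Lemma~\ref{lem:delete}
expresses each of these $(d+1)(2d+1)$ affine projections of $m_{\bn}$ through
$d+1$ affine projections of $m_{\bl}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Pad $\bl_n$ with zeros to a vector $(\lambda_1,\dots,\lambda_{v_n})$. The
permanent of the matrix $(x_i^{\lambda_j})_{i,j\in[v_n]}$ is a positive integer
multiple of $f_n$, and its entries have small circuits. Thus $(f_n)\in\VNP$.

The degree $d_n$ of $f_n$ is polynomially bounded, so there is an $n_0$ with
$n^{\epsilon/4}>8(1+\log_2d_n)$ for all $n\ge n_0$. Given $s$, put
$n:=n_0+\lceil s^{4/\epsilon}\rceil$. Then
$n^\epsilon\ge s^3n^{\epsilon/4}>8s^3(1+\log_2d_n)$. By
Theorem~\ref{thm:projection}, $\Per_s$ has a circuit of size polynomial in $s$
with oracle gates for $f_n$. Hence the permanent $c$-reduces to $(f_n)$, and
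Valiant's theorem finishes the proof.
\end{proof}

\section{Conclusion and Open Problems.}\label{sec:conclusion}

The hardness of monomial symmetric polynomials with many distinct parts comes
down to affine substitutions and three interpolations. The two questions raised
in~\cite{BCDJ26} are not settled by our argument.

\paragraph{Fewer variables.}
Deleting large parts does relax the condition $v\ge d$ in some cases. For fixed
$0<\eta<1$, consider $m_{(n,n-1,\dots,1)}$ in $n+\lceil n^\eta\rceil$ variables.
Delete the parts above $k:=\lfloor n^{\eta/2}\rfloor$ as in
Lemma~\ref{lem:delete}. This leaves $m_{(k,\dots,1)}$ in more than
$\binom{k+1}{2}$ variables, so the family is $\VNP$-complete. With exactly $n$
variables it is the Vandermonde permanent, and no variables are freed. Is it
still $\VNP$-complete?

\paragraph{Fewer distinct parts.}
A bounded number of distinct parts gives polynomial-size
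circuits~\cite[Theorem~1.2]{BCDJ26}, while Theorem~\ref{thm:projection} says
nothing until there are more than logarithmically many. What happens in
between?

\appendix
\section{Background.}\label{sec:background}

Our conventions are those of~\cite{Bur00,BCDJ26}; in particular, circuits may
use arbitrary complex constants. A \emph{$p$-family} is a sequence of
polynomials with polynomially bounded degrees and numbers of variables. It lies
in $\VP$ if it has circuits of polynomial size. It lies in $\VNP$ if its $n$-th
member is $\sum_{b}g_n(x,b)$, summed over all Boolean vectors $b$, for some
$(g_n)\in\VP$.

A $p$-family $(g_s)$ \emph{$c$-reduces} to $(f_n)$ if, for some polynomially
bounded $n(s)$, the polynomial $g_s$ has a polynomial-size circuit with oracle
gates for $f_{n(s)}$. This relation is transitive. A family in $\VNP$ is
\emph{$\VNP$-complete under $c$-reductions} if every family in $\VNP$
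$c$-reduces to it. Valiant's theorem~\cite{Val79} implies that, over $\CC$, the
permanent $\Per_s(X)=\sum_{\pi}\prod_{i=1}^sX_{i,\pi(i)}$, summed over all
permutations $\pi$ of $[s]$, is such a family.

\end{document}
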